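\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\def\uE{\widehat{\mathbb E}}
\def\lE{\widehat{\mathcal E}}
\def\uV{\mathbb V}
\def\lV{\mathcal V}
\def\ul{\overline l}
\def\dl{\underline l}

\begin{document}

\begin{center}
{\LARGE\bf Self-normalized moderate deviations and laws of the iterated logarithm under the lower capacity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\{X_n;n\ge1\}$ be independent and identically distributed centered random variables under a sub-linear expectation, with $S_n=\sum_{k\le n}X_k$ and $V_n^2=\sum_{k\le n}X_k^2$. Zhang conjectured that his self-normalized law of the iterated logarithm and moderate deviation remain true when the upper capacity is replaced by the lower one. We prove the first statement and disprove the second. The law of the iterated logarithm holds with lower capacity one, without continuity of the capacity and without comparability of the upper and lower truncated variances. For $x_n\to\infty$ with $x_n=o(\sqrt n)$, the lower capacity of $\{S_n\ge x_nV_n\}$ has the exact exponent
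$$-\frac{(r+1)\ln r}{4(r-1)}\,x_n^2,$$
where $r$ is the limiting ratio of the upper and lower truncated standard deviations. We also find the exponent under the upper capacity when this ratio is unbounded.
\end{abstract}

\section{Introduction}

Consider independent copies $X_1,X_2,\ldots$ of a random variable $X$ on a probability space, and put $S_n=\sum_{k=1}^nX_k$, $V_n^2=\sum_{k=1}^nX_k^2$. Suppose that $EX=0$ and that $X$ is in the domain of attraction of the normal law, that is, $E[X^2\wedge z^2]$ is positive and slowly varying as $z\to\infty$. Griffin and Kuelbs (1989) proved the self-normalized law of the iterated logarithm (LIL): almost surely,
\begin{equation}\label{GK}
\frac{S_n}{V_n\sqrt{2\ln\ln n}}\quad\text{is bounded and has cluster set }[-1,1].
\end{equation}
Under the same hypotheses Shao (1997) proved that
\begin{equation}\label{Shao}
\lim_{n\to\infty}x_n^{-2}\ln P(S_n\ge x_nV_n)=-\frac12\quad\text{if }x_n\to\infty,\ x_n=o(\sqrt n).
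\end{equation}

In Peng's theory of sub-linear expectations (see Peng (2019)), $E$ is replaced by a pair $\lE\le\uE$ of expectations and $P$ by a pair $\lV\le\uV$ of capacities. Write $\ul(z)=\uE[X^2\wedge z^2]$ and $\dl(z)=\lE[X^2\wedge z^2]$. Zhang (2016) assumed $\uE[X]=\lE[X]=0$ and
\begin{description}
\item[\rm(I)] $\uV(|X|\ge z)=o(z^{-2}\ul(z))$ as $z\to\infty$;
\item[\rm(II)] $\limsup_{z\to\infty}\ul(z)/\dl(z)<\infty$;
\item[\rm(III)] $\uE[(|X|-c)^+]\to0$ as $c\to\infty$.
\end{description}
He obtained (\ref{Shao}) with $\uV$ in place of $P$, and he showed that (\ref{GK}) has upper capacity one if $\uV$ is continuous. In his Remark 5.1 he conjectured that both results hold with $\lV$ in place of $\uV$, so that self-normalization would remove the uncertainty of the variance altogether. He verified the LIL part for $G$-normal variables.

Later, Zhang (2021) showed that a sufficiently rich and regular sub-linear expectation space carries no continuous capacity. Zhang (2022) gave a partial answer to the LIL part of the conjecture. If $\uE$ is the supremum of a family of probability measures, the lower variance is positive and $X^2$ has a finite Choquet integral, then (\ref{GK}) holds almost surely under each measure of the family. Zhang and Song (2026) added, under the same assumptions, a limit form of the LIL in the sense of Chen (2015). Both papers also treat a truncated normalizer under a slightly weaker moment condition, still with finite upper variance; we do not consider that normalizer. To our knowledge, the LIL part has remained open for infinite variance, and the moderate deviation part has remained open even for $G$-normal variables.

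The purpose of this paper is to decide both parts. The LIL part is true. We prove it, together with its limit form, under conditions weaker than (I)--(III) and with no assumption on the capacity. The moderate deviation part is false. If $\ul(z)/\dl(z)\to r^2$, then
\begin{equation}\label{rate}
\lim_{n\to\infty}x_n^{-2}\ln\lV(S_n\ge x_nV_n)=-\kappa(r),\qquad \kappa(r)=\frac{(r+1)\ln r}{4(r-1)},
\end{equation}
and $\kappa(r)>1/2$ for every $r>1$. We also show that, under our conditions, (II) is necessary and sufficient for (\ref{Shao}) to hold under $\uV$ for all sequences $\{x_n\}$.

The main difficulty is that $\lV$ is an infimum over models in which the variance of each summand may depend on the past. No exponential tilt with a fixed parameter is optimal against all of them, and (\ref{rate}) is the value of a game between the choice of the variance and the choice of the tilt. We give explicit strategies for both sides.

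Several tools are borrowed. The passage to conditional laws is as in Hu, Li and Li (2021) and Zhang (2022). The treatment of large summands follows Shao (1997), and the self-normalized supermartingale follows de la Pe\~na, Klass and Lai (2004). For the conjugate method for martingales see Grama and Haeusler (2000), and for exponential bounds from subsolutions of an Isaacs equation see Dupuis and Wang (2007). Peng and Zhou (2020) studied the effect of adaptively chosen variances on statistical tests.

Section 2 fixes the notation. The results are stated in Section 3 and proved in Section 4. Section 5 treats $G$-normal variables and gives two examples concerning condition (II).

\section{Basic Settings}

\subsection{Sub-linear expectation and capacity}

Let $\mathscr H$ be a linear space of real measurable functions on $(\Omega,\mathcal F)$, closed under composition with locally Lipschitz functions on $\mathbb R^n$ whose Lipschitz constants grow at most polynomially. By $C_{b,Lip}(\mathbb R^n)$ we denote the bounded Lipschitz functions.

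\begin{definition}
A {\bf sub-linear expectation} is a map $\uE:\mathscr H\to[-\infty,\infty]$ that is monotone, preserves constants, is positively homogeneous, and satisfies $\uE[\xi+\eta]\le\uE[\xi]+\uE[\eta]$ whenever the right side is defined. Its conjugate is $\lE[\xi]=-\uE[-\xi]$.
\end{definition}

The upper and lower capacities of $A\in\mathcal F$ are
$$\uV(A)=\inf\{\uE[\xi]:I_A\le\xi\in\mathscr H\},\qquad\lV(A)=1-\uV(A^c).$$
Then $\lV\le\uV$, and
\begin{equation}\label{sandwich}
\uE[f]\le\uV(A)\le\uE[g]\quad\text{if }f\le I_A\le g,\ f,g\in\mathscr H.
\end{equation}
Since $\uV$ need not be countably sub-additive, strong limit theorems are stated, as in Zhang (2022), for
$$\uV^*(A)=\inf\Big\{\sum_{i=1}^\infty\uV(A_i):A\subset\bigcup_{i=1}^\infty A_i\Big\},\qquad\lV^*(A)=1-\uV^*(A^c).$$
A property holds {\em quasi-surely} (q.s.) if it fails only on a set with $\uV^*=0$. A countable union of such sets is again such a set, and $\sum_i\uV(A_i)<\infty$ implies that q.s.\ only finitely many $A_i$ occur. If $\uV$ is countably sub-additive, in particular if it is continuous, then $\uV^*=\uV$. If $\uE$ is the supremum of a family of probability measures, then a quasi-sure property holds almost surely under each of them.

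\subsection{Independence and distribution}

\begin{definition}[Peng]
The variables $X_1,X_2,\ldots\in\mathscr H$ are {\bf independent and distributed as $X$} if, for all $n\ge1$ and $\varphi\in C_{b,Lip}(\mathbb R^n)$,
$$\uE[\varphi(X_1,\ldots,X_n)]=\uE[\psi(X_1,\ldots,X_{n-1})],\quad\text{where }\psi(\boldsymbol t)=\uE[\varphi(\boldsymbol t,X)].$$
\end{definition}

We write $t^{(c)}=(-c)\vee t\wedge c$ and set $0/0=0$. The notation $\{a_n\}\twoheadrightarrow[-1,1]$ means that $\{a_n\}$ is bounded and that its cluster set is $[-1,1]$.

\section{Main results}

Let $X_1,X_2,\ldots$ be independent and distributed as $X$, and let $S_n$, $V_n$, $\ul$, $\dl$ be as in the Introduction. Our conditions are:
\begin{description}
\item[\rm(A)] for every $\epsilon>0$, $\ \uE\big[X^2\wedge(2z)^2-(1+\epsilon)(X^2\wedge z^2)\big]\le0$ for all large $z$;
\item[\rm(B)] $\dl(z)>0$ for some $z$;
\item[\rm(C)] $\uE[X^{(c)}]\to0$ and $\lE[X^{(c)}]\to0$ as $c\to\infty$.
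\end{description}
For a linear expectation these are exactly the hypotheses of (\ref{GK}) and (\ref{Shao}).

\begin{theorem}\label{thLIL}
Suppose (A)--(C). Then
\begin{equation}\label{LIL1}
\lV^*\left(\left\{\frac{S_n}{V_n\sqrt{2\ln\ln n}}\right\}\twoheadrightarrow[-1,1]\right)=1,
\end{equation}
and, for either choice of sign,
\begin{equation}\label{LIL2}
\lV^*\left(\lim_{n\to\infty}\frac1{\sqrt{2\ln\ln n}}\max_{k\le n}\frac{\pm S_k}{V_k}=1\right)=1.
\end{equation}
In particular, both hold with $\lV$ in place of $\lV^*$ when $\uV$ is countably sub-additive.
\end{theorem}

For the moderate deviations we assume
\begin{description}
\item[\rm(D)] $x_n\to\infty$ and $x_n=o(\sqrt n)$.
\end{description}
The function $\dl(z)/z^2$ is continuous, is positive for large $z$, and tends to zero (see (\ref{growth})). So for large $n$ we may define $z_n$ as the largest root of the first equation below, and $r_n\ge1$ by the second:
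\begin{equation}\label{zn}
n\,\dl(z_n)=x_n^2z_n^2,\qquad r_n^2=\ul(z_n)/\dl(z_n).
\end{equation}
Note that $z_n\to\infty$. Extend $\kappa$ in (\ref{rate}) by $\kappa(1)=1/2$ and $\kappa(\infty)=\infty$. Since $\kappa(e^{2t})=\frac12t\coth t$, it is continuous and strictly increasing on $[1,\infty]$.

\begin{theorem}\label{thLower}
Suppose (A)--(D) and $r_n\to r\in[1,\infty]$. Then
$$\lim_{n\to\infty}x_n^{-2}\ln\lV(S_n\ge x_nV_n)=-\kappa(r).$$
\end{theorem}

\begin{theorem}\label{thUpper}
Suppose (A)--(D) and $x_n^{-2}\ln\ln(er_n)\to\gamma\in[0,\infty]$. Then
$$\lim_{n\to\infty}x_n^{-2}\ln\uV(S_n\ge x_nV_n)=-\Big(\frac12-\gamma\Big)^+.$$
\end{theorem}

The proofs show that both theorems also hold with $|S_n|$ in place of $S_n$, and along any subsequence of $n$. Thus they describe all subsequential limits for every sequence satisfying (D).

\begin{corollary}\label{cor}
Suppose (A)--(C).
\begin{description}
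\item[\rm(a)] Under (II) and (D), $\ \ln\lV(S_n\ge x_nV_n)\sim-\kappa(r_n)x_n^2$.
\item[\rm(b)] $x_n^{-2}\ln\lV(S_n\ge x_nV_n)\to-1/2$ for all sequences satisfying (D) if and only if $\ul(z)/\dl(z)\to1$.
\item[\rm(c)] $x_n^{-2}\ln\uV(S_n\ge x_nV_n)\to-1/2$ for all sequences satisfying (D) if and only if (II) holds.
\end{description}
\end{corollary}

\begin{remark}\label{remcond}
By (\ref{sandwich}), the expectation in (A) is at most $3z^2\uV(|X|\ge z)-\epsilon\dl(z)$. Hence (I) and (II) imply (A) and (B). Also, (III) and $\uE[X]=\lE[X]=0$ imply (C). So the results above cover the whole setting of Zhang's conjecture. The same bound gives (A) when (B) holds and $X^2$ has a finite Choquet integral, because then $z^2\uV(|X|\ge z)\to0$.
\end{remark}

\begin{remark}
When $r=\infty$, Theorem \ref{thLower} says that the lower capacity is eventually smaller than $e^{-Kx_n^2}$ for every $K$. We do not determine its finer order in that case.
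\end{remark}

\section{Proofs}

Conditions (A)--(C) are assumed throughout. They are unchanged when $X$ is replaced by $-X$. Fix $z_0$ such that $\dl(z_0)>0$ and the inequality in (A) holds with $\epsilon=1/2$ for $z\ge z_0$. Then $\ul(2z)\le\frac32\ul(z)$ for $z\ge z_0$, so
\begin{equation}\label{growth}
\ul(z)=O(z^{3/5}).
\end{equation}
After four lemmas, the moderate deviations are proved through four propositions. The last of them also gives the lower half of the LIL.

Let $\mathcal M$ be the convex set of Borel probability measures $\mu$ on $\mathbb R$ such that $\int\varphi\,d\mu\le\uE[\varphi(X)]$ for all $\varphi\in C_{b,Lip}(\mathbb R)$. On $\mathbb R^{\mathbb N}$ we again denote the coordinates by $X_k$, and we put $\mathcal F_k=\sigma(X_1,\ldots,X_k)$. A probability measure $P$ on $\mathbb R^{\mathbb N}$ is {\em admissible}, written $P\in\mathcal A$, if for every $k$ the conditional law $\mu_k$ of $X_k$ given $\mathcal F_{k-1}$ belongs to $\mathcal M$ almost surely. Conditionally on the past at a bounded stopping time, the remaining coordinates again have an admissible law. The following representation is standard in substance, and we include a proof.

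\begin{lemma}\label{lemRep}
For $\varphi\in C_{b,Lip}(\mathbb R)$ we have $\uE[\varphi(X)]=\max_{\mu\in\mathcal M}\int\varphi\,d\mu$. If $\boldsymbol X=(X_1,\ldots,X_n)$, $F\subset\mathbb R^n$ is closed and $O\subset\mathbb R^n$ is open, then
$$\uV(\boldsymbol X\in F)\le\sup_{P\in\mathcal A}P(\boldsymbol X\in F),\qquad\uV(\boldsymbol X\in O)\ge\sup_{P\in\mathcal A}P(\boldsymbol X\in O).$$
\end{lemma}

{\bf Proof.} If $\varphi_j\in C_{b,Lip}(\mathbb R)$ decrease to zero, then
$$\uE[\varphi_j(X)]\le\max_{|t|\le z}\varphi_j(t)+\|\varphi_1\|_\infty\,\ul(z)/z^2,$$
so $\uE[\varphi_j(X)]\to0$ by Dini's theorem and (\ref{growth}). By the Daniell--Stone theorem, every linear functional dominated by $\varphi\mapsto\uE[\varphi(X)]$ is therefore given by a member of $\mathcal M$. The first assertion follows from the Hahn--Banach theorem.

For $\varphi\in C_{b,Lip}(\mathbb R^n)$ define bounded Lipschitz functions by $\psi_n=\varphi$ and $\psi_{k-1}(\boldsymbol t)=\max_{\mu\in\mathcal M}\int\psi_k(\boldsymbol t,s)\mu(ds)$. Independence gives $\uE[\varphi(\boldsymbol X)]=\psi_0$, and successive conditioning gives $E_P\varphi(\boldsymbol X)\le\psi_0$ for $P\in\mathcal A$. Partition each $\mathbb R^{k-1}$ into small cubes and use on each cube a maximizer for its center. This defines an admissible $P$ with $E_P\varphi(\boldsymbol X)$ as close to $\psi_0$ as we wish. Hence
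\begin{equation}\label{rep}
\uE[\varphi(\boldsymbol X)]=\sup_{P\in\mathcal A}E_P\varphi(\boldsymbol X).
\end{equation}

The space of laws on $\mathbb R$ is separable and metrizable, so countably many of the inequalities defining $\mathcal M$ suffice to define it. Thus $P\in\mathcal A$ if and only if
$$E_P\big[g(X_1,\ldots,X_{k-1})\big(\varphi(X_k)-\uE[\varphi(X)]\big)\big]\le0$$
for all $k$, all bounded continuous $g\ge0$ and all $\varphi\in C_{b,Lip}(\mathbb R)$. So $\mathcal A$ is weakly closed. It is tight by (\ref{growth}), and hence compact.

Now take bounded Lipschitz functions $\varphi_j\downarrow I_F$ and maximizers $P_j$ in (\ref{rep}). If $P$ is a limit point of $\{P_j\}$, then (\ref{sandwich}) gives $\uV(\boldsymbol X\in F)\le\lim_jE_{P_j}\varphi_j\le E_P\varphi_i$ for every $i$. Let $i\to\infty$. For $O$, use bounded Lipschitz functions increasing to $I_O$. $\Box$

\medskip
In particular, if $A_n$ is either $\{S_n\ge xV_n\}$ or $\{|S_n|\ge xV_n\}$, then
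\begin{align}
\inf_{P\in\mathcal A}P(S_n>xV_n)&\le\lV(A_n)\le\inf_{P\in\mathcal A}P(|S_n|\ge xV_n),\label{trL}\\
\sup_{P\in\mathcal A}P(S_n>xV_n)&\le\uV(A_n)\le\sup_{P\in\mathcal A}P(|S_n|\ge xV_n).\label{trU}
\end{align}
Put $q_\mu(z)=\int(t^2/z^2\wedge1)\mu(dt)$. As $\mu$ runs through $\mathcal M$, its values fill the interval $[\dl(z)/z^2,\ul(z)/z^2]$.

\begin{lemma}\label{lemTail}
Every $\mu\in\mathcal M$ has mean zero and satisfies
\begin{equation}\label{scale}
q_\mu(cz)\le2c^{-1}q_\mu(z),\qquad c\ge1,\ z\ge z_0.
\end{equation}
Uniformly in $\mu\in\mathcal M$, as $z\to\infty$,
\begin{equation}\label{third}
\int\big(|t/z|^3\wedge|t/z|\big)\mu(dt)=o(q_\mu(z)).
\end{equation}
\end{lemma}

{\bf Proof.} By (\ref{growth}), $\mu(|t|\ge z)=O(z^{-7/5})$, so $\mu$ has a mean, which is zero by (C). Write $l_\mu(z)=z^2q_\mu(z)$. Condition (A) says that $l_\mu(2z)\le(1+\epsilon)l_\mu(z)$ for all $\mu\in\mathcal M$ and all large $z$. Iterating the case $\epsilon=1/2$ gives $l_\mu(cz)\le2c\,l_\mu(z)$, which is (\ref{scale}).

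Since $3z^2\mu(|t|\ge2z)\le l_\mu(2z)-l_\mu(z)$, there is a function $\eta(y)\downarrow0$, independent of $\mu$, such that $\mu(|t|\ge y)\le\eta(y)q_\mu(y)$ for $y\ge z_0$. Let $0<\delta<1$ and $\delta z\ge z_0$. The region $|t|<\delta z$ contributes at most $\delta q_\mu(z)$ to (\ref{third}). The rest contributes at most
$$\sum_{j\ge0}2^{j+1}\delta\,\mu(|t|\ge2^j\delta z)\le\eta(\delta z)\sum_{j\ge0}2^{j+1}\delta\Big(\frac38\Big)^jq_\mu(\delta z)\le\frac{8\eta(\delta z)}{\delta}\,q_\mu(z).$$
Let $z\to\infty$ and then $\delta\to0$. $\Box$

\medskip
Consequently, if a Borel function $f$ satisfies $f(s)=f(0)+as+b(s^2\wedge1)+O(|s|^3\wedge|s|)$ on $\mathbb R$, then
\begin{equation}\label{expand}
\int f(t/z)\mu(dt)=f(0)+(b+o(1))q_\mu(z).
\end{equation}
Given $P\in\mathcal A$ and a {\em level} $z$, write $E_{k-1}=E_P[\,\cdot\,|\mathcal F_{k-1}]$ and
$$Y_k=(X_k/z)^{(1)},\qquad D_k=I\{|X_k|>z\},\qquad q_k=q_{\mu_k}(z)=E_{k-1}Y_k^2.$$
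The sequence $q_k$ is predictable, and it tends to zero uniformly as $z\to\infty$. By (\ref{expand}), $E_{k-1}Y_k=o(q_k)$ and
\begin{equation}\label{mgf}
\ln E_{k-1}\exp\{aY_k+bY_k^2+dD_k\}=\big(a^2/2+b+o(1)\big)q_k.
\end{equation}
Here $o(1)$ refers to $z\to\infty$. It is uniform in $P$, in $k$, and in $\mathcal F_{k-1}$-measurable $a,b,d$ bounded by a fixed constant. The thresholds in the next two lemmas do not depend on $P\in\mathcal A$.

\begin{lemma}\label{lemIneq}
\begin{description}
\item[\rm(a)] Let $\theta>1$. If $x,v>0$ and $v/x$ exceeds a constant depending on $\theta$, then
$$P\big(v\le V_n\le\theta v\text{ and }|S_n|\ge xV_n\text{ for some }n\big)\le2e^{-x^2/(2\theta^3)}.$$
\item[\rm(b)] Let $K,\Lambda>0$ and $0<\delta<1$. If $z$ is large enough, then for all $n$ and $x>0$,
\begin{align*}
P\Big(|S_n|\ge xV_n,\ z\Big|\sum_{k\le n}Y_k\Big|<(1-\delta)xV_n\Big)&\le e^{-\Lambda x^2}&&\text{if }\sum_{k\le n}q_k\le Kx^2,\\
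P\Big(V_n^2\le(1-\delta)z^2\sum_{k\le n}q_k\Big)&\le e^{-\Lambda x^2}&&\text{if }\sum_{k\le n}q_k\ge x^2.
\end{align*}
\item[\rm(c)] If $z$ is large enough and $\tau$ is a bounded stopping time with $\sum_{k\le\tau}q_k\le\delta$, then $P(|S_\tau|>z\text{ or }V_\tau>z)\le5\delta$.
\end{description}
The conditions on $\sum q_k$ are understood to hold almost surely.
\end{lemma}

{\bf Proof.} (a) Apply (\ref{expand}) to $f(s)=e^{\pm s-\theta s^2/2}$, for which $b=(1-\theta)/2<0$. For large $z$, the processes $\exp\{\pm S_n/z-\theta V_n^2/(2z^2)\}$ are therefore supermartingales. Take $z=\theta^3v/x$. On the event in question one of the two exponents reaches $x^2/(2\theta^3)$, and the maximal inequality applies.

(b) By the Cauchy--Schwarz inequality,
$$\Big|S_n-z\sum Y_k\Big|\le\sum|X_k|D_k\le V_n\Big(\sum D_k\Big)^{1/2}.$$
So the first event implies $\sum D_k>\delta^2x^2$. By (\ref{mgf}) with $a=b=0$ and $d=(\Lambda+1)/\delta^2$, this has probability at most $\exp\{-(\Lambda+1)x^2+o(1)Kx^2\}$.

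For the second event put $\lambda=2\Lambda/\delta$. By (\ref{mgf}), the variable $\exp\{-\lambda\sum Y_k^2+\lambda(1-\delta/2)\sum q_k\}$ has expectation at most one. Since $z^2\sum Y_k^2\le V_n^2$, its exponent is at least $\Lambda x^2$ on that event.

(c) We may assume $\delta\le1/2$. If $V_\tau>z$, then $\sum_{k\le\tau}Y_k^2\ge1$, which has probability at most $\delta$. If $V_\tau\le z$, then $S_\tau=z\sum_{k\le\tau}Y_k$. For large $z$ we have $\sum_{k\le\tau}|E_{k-1}Y_k|\le\delta\le1/2$, so Chebyshev's inequality gives $P(|\sum_{k\le\tau}Y_k|>1)\le4\delta$. $\Box$

\begin{lemma}\label{lemTilt}
Let $K,\epsilon>0$, and let $x$ and $z$ exceed a constant depending on $K$ and $\epsilon$. Let $\tau$ be a bounded stopping time, $\{u_k\}$ a predictable sequence and $J$ a constant such that
$$|u_k|\le K,\qquad\sum_{k\le\tau}q_k\le Kx^2,\qquad\frac12\sum_{k\le\tau}u_k^2q_k\le Jx^2.$$
Then
$$P\bigg(\Big|\frac{S_\tau}z-\sum_{k\le\tau}u_kq_k\Big|\le\epsilon x^2,\ \Big|\frac{V_\tau^2}{z^2}-\sum_{k\le\tau}q_k\Big|\le\epsilon x^2\bigg)\ge e^{-(J+\epsilon)x^2}.$$
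\end{lemma}

{\bf Proof.} Put $\xi_k=e^{u_kY_k}(1-D_k)$. By (\ref{expand}),
\begin{gather*}
E_{k-1}\xi_k=1+\big(u_k^2/2+o(1)\big)q_k,\\
E_{k-1}[Y_k\xi_k]=(u_k+o(1))q_k,\qquad E_{k-1}[Y_k^2\xi_k]=(1+o(1))q_k.
\end{gather*}
Let $Q$ be the probability measure with density $Z=\prod_{k\le\tau}(\xi_k/E_{k-1}\xi_k)$ with respect to $P$. Under $Q$ and for $k\le\tau$, we have $X_k=zY_k$, and the conditional means of $Y_k$ and $Y_k^2$ are $(u_k+o(1))q_k$ and $(1+o(1))q_k$.

Since $|Y_k|\le1$, the martingale parts under $Q$ of $\sum_{k\le\tau}Y_k$, $\sum_{k\le\tau}Y_k^2$ and $\sum_{k\le\tau}u_kY_k$ have variances at most $2(1+K^2)Kx^2$. By Chebyshev's inequality there is an event $G\subset\{Z>0\}$ with $Q(G)\ge1/2$ on which these three sums are within $\epsilon x^2/3$ of $\sum u_kq_k$, $\sum q_k$ and $\sum u_k^2q_k$, respectively. On $G$,
$$\ln Z=\sum_{k\le\tau}u_kY_k-\sum_{k\le\tau}\big(u_k^2/2+o(1)\big)q_k\le(J+2\epsilon/3)x^2.$$
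Hence $P(G)\ge\frac12e^{-(J+2\epsilon/3)x^2}$, which suffices for large $x$. $\Box$

\medskip
We turn to the lower capacity. Write $x=x_n$, take the level $z=z_n$, and put $\sigma_k^2=nq_k/x^2$. By (\ref{zn}), $\sigma_k^2\in[1,r_n^2]$. Fix $1<R<\infty$, and consider an admissible law under which $\sigma_k^2\in[1,R^2]$ for all $k\le n$. For $0\le k\le n$ define the predictable sequences
\begin{gather*}
L_k=\frac1n\Big(\sum_{j\le k}\sigma_j^2+n-k\Big),\qquad U_k=\frac1n\Big(\sum_{j\le k}\sigma_j^2+(n-k)R^2\Big),\\
s_k=\frac{R\sqrt{L_k}-\sqrt{U_k}}{R-1},\qquad w_k=\frac{R+1}{8(R-1)}\ln\frac{U_k}{L_k}.
\end{gather*}
Thus $[L_k,U_k]\subset[1,R^2]$ is the range of values of $x^{-2}\sum_{j\le n}q_j$ that are still possible after $k$ steps. The sequence $s_k$ is the path that the tilted sum will follow, and $w_k$ is the cost that remains to be paid. We have
\begin{equation}\label{ends}
s_0=0,\quad s_n=\sqrt{L_n},\quad w_0=\kappa(R),\quad w_n=0,\quad\sum_{k\le n}q_k=x^2L_n.
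\end{equation}
Write $\sigma_k^2=\pi_kR^2+1-\pi_k$ with $0\le\pi_k\le1$, and put
$$a_k=(\sqrt{L_k}+\sqrt{L_{k-1}})^{-1},\qquad b_k=(\sqrt{U_k}+\sqrt{U_{k-1}})^{-1}.$$
Then
\begin{gather}
L_k-L_{k-1}=\frac{\pi_k(R^2-1)}n,\qquad U_{k-1}-U_k=\frac{(1-\pi_k)(R^2-1)}n,\label{incLU}\\
s_k-s_{k-1}=\frac{R+1}n\big(R\pi_ka_k+(1-\pi_k)b_k\big).\label{incs}
\end{gather}

\begin{proposition}\label{prop1}
If $r_n\le R$ for all large $n$, then
$$\liminf_{n\to\infty}x_n^{-2}\ln\inf_{P\in\mathcal A}P(S_n>x_nV_n)\ge-\kappa(R).$$
\end{proposition}

{\bf Proof.} Given $P\in\mathcal A$, let $u_k=n(s_k-s_{k-1})/\sigma_k^2$. This sequence is predictable and bounded by $R(R+1)$. By (\ref{ends}), $\sum u_kq_k=x^2\sqrt{L_n}$. The Cauchy--Schwarz inequality gives
$$\big(R\pi_ka_k+(1-\pi_k)b_k\big)^2\le\sigma_k^2\big(\pi_ka_k^2+(1-\pi_k)b_k^2\big).$$
Also, $4(t'-t)/(\sqrt t+\sqrt{t'})^2\le\ln(t'/t)$ for $0<t\le t'$, because the logarithmic mean of $\sqrt t$ and $\sqrt{t'}$ does not exceed their arithmetic mean. With (\ref{incLU}) and (\ref{incs}) we obtain
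\begin{align*}
\frac{u_k^2\sigma_k^2}{2n}&\le\frac{R+1}{2(R-1)}\big(a_k^2(L_k-L_{k-1})+b_k^2(U_{k-1}-U_k)\big)\\
&\le\frac{R+1}{8(R-1)}\Big(\ln\frac{L_k}{L_{k-1}}+\ln\frac{U_{k-1}}{U_k}\Big)=w_{k-1}-w_k.
\end{align*}
So $\frac12\sum u_k^2q_k\le\kappa(R)x^2$ on every path.

Apply Lemma \ref{lemTilt} with $\tau=n$ and the sequence $(1+2\epsilon)u_k$, and recall that $L_n\ge1$. With probability at least $\exp\{-((1+2\epsilon)^2\kappa(R)+\epsilon)x^2\}$,
$$S_n\ge(1+\epsilon)x^2z\sqrt{L_n}\quad\text{and}\quad V_n^2\le(1+\epsilon)x^2z^2L_n.$$
These inequalities imply $S_n>xV_n$. The bound is uniform in $P$, and $\epsilon>0$ is arbitrary. $\Box$

\begin{proposition}\label{prop2}
If $r_n\ge R$ for all large $n$, then
$$\limsup_{n\to\infty}x_n^{-2}\ln\inf_{P\in\mathcal A}P(|S_n|\ge x_nV_n)\le-\kappa(R).$$
\end{proposition}

{\bf Proof.} By convexity, $\mathcal M$ contains a law with $nq_\mu(z)=x^2$ and a law with $nq_\mu(z)=R^2x^2$. We construct $P$ by switching between them. Fix $0<\delta<1$ and put $c=(1-\delta)^{3/2}$. Let $h(t)=(t^2+x^{-2})^{1/2}$, so that $|h'|\le1$ and $0<h''\le x$. Define
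\begin{gather*}
M_k=x^{-2}\sum_{j\le k}Y_j,\qquad g_k=cs_k-h(M_k),\\
\alpha_k=\frac{R+1}{2\sqrt{U_k}},\qquad\beta_k=\frac{R+1}{2R\sqrt{L_k}},\qquad\Phi_k=c^2w_k+c\max(\alpha_kg_k,\beta_kg_k).
\end{gather*}
Here $\alpha_k$ is non-decreasing, $\beta_k$ is non-increasing, and $\alpha_k\ge(R+1)/(2R)\ge\beta_k$. The rule defining $P$ is
$$\sigma_k=1,\ u_k=\alpha_k\quad\text{if }g_{k-1}\ge0;\qquad\sigma_k=R,\ u_k=\beta_k\quad\text{if }g_{k-1}<0.$$
The sequence $u_k$ is predictable, positive and bounded by $R$. In both cases (\ref{incLU}) and (\ref{incs}) give
\begin{equation}\label{Taylor}
s_k-s_{k-1}=\frac{u_k\sigma_k^2}n+O(n^{-2}),\qquad w_{k-1}-w_k=\frac{u_k^2\sigma_k^2}{2n}+O(n^{-2}),
\end{equation}
with constants depending only on $R$.

The monotonicity and ordering of $\alpha_k$ and $\beta_k$ show that
$$\max(\alpha_{k-1}g_{k-1},\beta_{k-1}g_{k-1})\le u_kg_{k-1},$$
while trivially $\max(\alpha_kg_k,\beta_kg_k)\ge u_kg_k$. Therefore
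$$\Phi_{k-1}-\Phi_k\le c^2(w_{k-1}-w_k)-c^2u_k(s_k-s_{k-1})+cu_k\big(h(M_k)-h(M_{k-1})\big).$$
By (\ref{Taylor}) and Taylor's formula for $h$,
$$x^2(\Phi_{k-1}-\Phi_k)\le-\frac12c^2u_k^2q_k+cu_kh'(M_{k-1})Y_k+\frac{cu_k}{2x}Y_k^2+O\Big(\frac{x^2}{n^2}\Big).$$
Since $|h'|\le1$ and $q_k\le R^2x^2/n$, formula (\ref{mgf}) yields $E_{k-1}e^{x^2(\Phi_{k-1}-\Phi_k)}\le e^{o(x^2/n)}$ uniformly in $k$. As $\Phi_0=c^2\kappa(R)-O(1/x)$, it follows that
$$E_Pe^{-x^2\Phi_n}\le e^{-c^2\kappa(R)x^2+o(x^2)}.$$

If $|M_n|\ge c\sqrt{L_n}$, then $g_n\le0$ and $\Phi_n\le0$ by (\ref{ends}). On the other hand, by Lemma \ref{lemIneq}(b) with $\Lambda=\kappa(R)$, outside an event of probability at most $2e^{-\kappa(R)x^2}$ the inequality $|S_n|\ge xV_n$ implies
$$x^2z|M_n|\ge(1-\delta)xV_n\ge c\,x^2z\sqrt{L_n}.$$
Thus $P(|S_n|\ge xV_n)\le e^{-c^2\kappa(R)x^2+o(x^2)}$. Let $\delta\to0$. $\Box$

\medskip
The next two propositions concern the upper capacity.

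\begin{proposition}\label{prop3}
For every $\theta>1$ there is a constant $C_\theta$ such that, for large $n$,
$$\sup_{P\in\mathcal A}P(|S_n|\ge x_nV_n)\le C_\theta\ln(er_n)\,e^{-x_n^2/(2\theta^3)}.$$
\end{proposition}

{\bf Proof.} Write $x=x_n$. At the level $z_n$ we have $\sum_{k\le n}q_k\ge x^2$, so $P(V_n\le xz_n/2)\le e^{-x^2}$ by Lemma \ref{lemIneq}(b).

At the level $z=2r_n^2z_n$ we have $\sum_{k\le n}q_k\le x^2$ by (\ref{scale}). Lemma \ref{lemIneq}(b) with $\delta=1/2$, and then (\ref{mgf}) with $a=\pm1$, give
$$P(|S_n|\ge xV_n,\ V_n\ge4xz)\le e^{-x^2}+P\Big(\Big|\sum_{k\le n}Y_k\Big|\ge2x^2\Big)\le2e^{-x^2}.$$

The remaining range $[xz_n/2,\,8xr_n^2z_n]$ of $V_n$ is covered by $O(\ln(er_n))$ intervals $[v,\theta v]$ with $v/x\ge z_n/2$. Apply Lemma \ref{lemIneq}(a) to each of them. $\Box$

\begin{proposition}\label{prop4}
Let $0<\epsilon\le1/10$, let $x$ and $z$ exceed a constant depending on $\epsilon$, and put $p=e^{-(1/2+3\epsilon)x^2}$. Let $A\ge4$, $m\in\mathbb N$ and $\ell>0$, and let $P\in\mathcal A$ satisfy $z^2q_{\mu_k}(z)\ge\ell$ for all $k$. Then there are a stopping time $\tau\le2x^2z^2A^{2m}/\ell$ and an $\mathcal F_\tau$-measurable $y\ge Az$ such that
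$$P\big(S_\tau-y>x(V_\tau^2+y^2)^{1/2}\big)\ge1-e^{-mp}-20mx^2/A.$$
\end{proposition}

{\bf Proof.} Put $y_j=zA^j$ and $\tau_0=0$. Let $\tau_j$ be the first $n>\tau_{j-1}$ for which $\sum_{\tau_{j-1}<k\le n}q_{\mu_k}(y_j)\ge x^2$. At time $\tau_j$ this sum is at most $x^2+1$, and each of its terms is at least $\ell/y_j^2$. So
$$\tau_m\le(x^2+1)\sum_{j\le m}y_j^2/\ell\le2x^2z^2A^{2m}/\ell.$$
Let
$$G_j=\big\{S_{\tau_j}-S_{\tau_{j-1}}\ge(1+\epsilon)x^2y_j,\ \ V_{\tau_j}^2-V_{\tau_{j-1}}^2\le(1+\epsilon)x^2y_j^2\big\}.$$
Apply Lemma \ref{lemTilt} conditionally on $\mathcal F_{\tau_{j-1}}$, at the level $y_j$, with $u_k=1+2\epsilon$ and with $\epsilon/2$ in place of $\epsilon$. It gives $P(G_j|\mathcal F_{\tau_{j-1}})\ge p$. Hence the first index $\nu$ for which $G_\nu$ occurs satisfies $P(\nu>m)\le e^{-mp}$.

By (\ref{scale}),
$$\sum_{k\le\tau_{j-1}}q_{\mu_k}(y_j)\le2(x^2+1)\sum_{i<j}A^{i-j}\le4x^2/A.$$
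So by Lemma \ref{lemIneq}(c), outside an event of probability at most $20mx^2/A$ we have $|S_{\tau_{j-1}}|\le y_j$ and $V_{\tau_{j-1}}\le y_j$ for all $j\le m$.

Take $\tau=\tau_{\nu\wedge m}$ and $y=y_{\nu\wedge m}$. Outside the two exceptional events,
$$S_\tau-y\ge\big((1+\epsilon)x^2-2\big)y,\qquad V_\tau^2+y^2\le\big((1+\epsilon)x^2+2\big)y^2.$$
For large $x$ these imply the required inequality. $\Box$

\bigskip
{\bf Proof of Theorem \ref{thUpper}.} The upper bound follows from (\ref{trU}), Proposition \ref{prop3} and $\uV\le1$. For the lower bound write $x=x_n$ and $z=z_n$, and choose $\underline\mu,\overline\mu\in\mathcal M$ with $nq_{\underline\mu}(z)=x^2$ and $nq_{\overline\mu}(z)=r_n^2x^2$.

If $\gamma=0$, take $P=\underline\mu^{\otimes\mathbb N}$. Lemma \ref{lemTilt} with $\tau=n$ and $u_k=1+2\epsilon$ gives $P(S_n>xV_n)\ge\exp\{-((1+2\epsilon)^2/2+\epsilon)x^2\}$, which suffices by (\ref{trU}).

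If $\gamma>0$, put $\gamma'=\gamma\wedge\frac12$, let $0<\epsilon<\gamma'\wedge\frac1{10}$, and take
$$m=\lfloor e^{(\gamma'-\epsilon)x^2}\rfloor,\qquad A=e^{2x^2}.$$
Then $A^m\le r_n/2$ for large $n$. Apply Proposition \ref{prop4} to $\overline\mu^{\otimes\mathbb N}$ with $\ell=\ul(z)$. Its stopping time satisfies $\tau\le2nA^{2m}/r_n^2\le n$. Since $mp\le1$ and $20x^2/A\le p/4$, its event has probability at least $mp/4$.

Let $P$ use $\overline\mu$ up to time $\tau$ and $\underline\mu$ afterwards. By (\ref{scale}), $nq_{\underline\mu}(y)\le2x^2/A$. So Lemma \ref{lemIneq}(c) shows that, given $\mathcal F_\tau$, with probability at least $1/2$ we have $|S_n-S_\tau|\le y$ and $V_n^2-V_\tau^2\le y^2$. Therefore
$$P(S_n>xV_n)\ge mp/8=\exp\{(\gamma'-\tfrac12-4\epsilon+o(1))x^2\}.$$
Use (\ref{trU}) and let $\epsilon\to0$. $\Box$

\bigskip
{\bf Proof of Theorem \ref{thLower}.} We use (\ref{trL}). If $r<\infty$, the lower bound follows from Proposition \ref{prop1} with $R\downarrow r$; for $r=\infty$ there is no lower bound to prove. If $r>1$, the upper bound follows from Proposition \ref{prop2} with $R\uparrow r$. If $r=1$, it follows from Proposition \ref{prop3}. $\Box$

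\bigskip
{\bf Proof of Corollary \ref{cor}.} Part (a) follows by passing to subsequences along which $r_n$ converges. The sufficiency in (b) and (c) is immediate from the two theorems.

For the necessity, suppose that $\ul(y_j)/\dl(y_j)\to r^2\in(1,\infty]$ along some $y_j\to\infty$. By (\ref{third}), every $\mu\in\mathcal M$ charges $\{0<|t|<z\}$ once $z$ exceeds a fixed constant. So $\dl(z)/z^2$ is eventually strictly decreasing. Given $\xi_j\to\infty$, put
$$n_j=\lceil\xi_jy_j^2/\dl(y_j)\rceil,\qquad x_{n_j}^2=n_j\dl(y_j)/y_j^2\sim\xi_j.$$
Thin the sequence so that $n_j$ is strictly increasing, and put $x_n=n^{1/4}$ for all other $n$. Then (D) holds and $z_{n_j}=y_j$. Along $n_j$, the limit in (b) is $-\kappa(r)<-1/2$. If $r=\infty$, choose $\xi_j=\ln\ln(er_{n_j})$, where $r_{n_j}^2=\ul(y_j)/\dl(y_j)$ does not depend on $\xi_j$. Then $\gamma=1$, and the limit in (c) along $n_j$ is $0$. $\Box$

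\bigskip
{\bf Proof of Theorem \ref{thLIL}.} Each event whose capacity we estimate below is a closed set depending on finitely many coordinates. By Lemma \ref{lemRep}, a bound that is uniform in $P\in\mathcal A$ is therefore a bound for $\uV$.

We first show that q.s.
\begin{equation}\label{size}
n^{1/4}<V_n<n\quad\text{for all large }n.
\end{equation}
At the level $z_0$ we have $E_{k-1}e^{-Y_k^2}\le1-q_k/2\le e^{-c_0}$, where $c_0=\dl(z_0)/(2z_0^2)>0$. Hence $P(V_n\le n^{1/4})\le\exp\{\sqrt n/z_0^2-c_0n\}$. Lemma \ref{lemIneq}(c) at the level $2^{i-2}$, together with (\ref{growth}), gives $P(V_{2^i}\ge2^{i-1})=O(2^{-2i/5})$. Both bounds are summable, and (\ref{size}) follows.

Let $\theta>1$. By Lemma \ref{lemIneq}(a), for large $j$ the event
$$\big\{\theta^j\le V_n\le\theta^{j+1}\text{ and }|S_n|\ge\theta^2V_n\sqrt{2\ln j}\text{ for some }n\le\theta^{4(j+1)}\big\}$$
has upper capacity at most $2j^{-\theta}$. So q.s.\ only finitely many of these events occur. If $n$ satisfies (\ref{size}) and $\theta^j\le V_n\le\theta^{j+1}$, then $n\le\theta^{4(j+1)}$ and $\ln j\le\ln\ln n+O(1)$. Letting $\theta\downarrow1$ along a sequence, we get
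\begin{equation}\label{up}
\limsup_{n\to\infty}|T_n|\le1\ \text{ q.s.},\qquad\text{where }T_n=\frac{S_n}{V_n\sqrt{2\ln\ln n}}.
\end{equation}
This also gives the upper bound in (\ref{LIL2}).

For the lower bound, fix $0<\epsilon\le1/10$ and a large $z$. Apply Proposition \ref{prop4} with
$$\ell=\dl(z),\qquad m=2^i,\qquad A=m^3,\qquad x^2=\frac{2(1-\epsilon)}{1+6\epsilon}\ln m.$$
Then $mp=m^\epsilon$, and $\tau\le N_i:=m^{7m}$ for large $i$. Therefore
$$\uV\big(S_k\le xV_k\text{ for all }k\le N_i\big)\le e^{-m^\epsilon}+20x^2/m^2,$$
which is summable in $i$. Uniformly for $N_i\le n<N_{i+1}$ we have $\ln\ln n\sim\ln m$. It follows that
$$\liminf_{n\to\infty}\frac1{\sqrt{2\ln\ln n}}\max_{k\le n}\frac{S_k}{V_k}\ge\Big(\frac{1-\epsilon}{1+6\epsilon}\Big)^{1/2}\quad\text{q.s.}$$
Let $\epsilon\downarrow0$ along a sequence, and repeat the argument for $-X$. This proves (\ref{LIL2}).

It remains to identify the cluster set. Let $k_n\le n$ maximize $S_k/V_k$. By (\ref{LIL2}), q.s.\ $k_n\to\infty$ and $\liminf T_{k_n}\ge1$. With (\ref{up}) and symmetry, this gives $\limsup T_n=1$ and $\liminf T_n=-1$ q.s. Now
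$$T_{n+1}=\lambda_nT_n+\rho_n,\qquad0\le\lambda_n\le1,\quad|\rho_n|\le(2\ln\ln n)^{-1/2}.$$
For $0<t<1$ there are infinitely many $n$ with $T_n<t\le T_{n+1}$, and for these $T_{n+1}\le t+|\rho_n|$. So $t$ is a cluster point, and in the same way so is $-t$. Since the cluster set is closed, (\ref{LIL1}) follows. $\Box$

\section{Normal random variables and two examples}

A $G$-normal variable $X\sim N(0,[\underline\sigma^2,\overline\sigma^2])$ satisfies $\uE[X]=\lE[X]=0$, $\uE[X^2]=\overline\sigma^2$, $\lE[X^2]=\underline\sigma^2$ and $\uE[X^4]<\infty$ (Peng (2019)). The next theorem therefore applies to it when $0<\underline\sigma<\overline\sigma$, and gives a counterexample to the moderate deviation part of Zhang's conjecture.

\begin{theorem}
Suppose that $\uE[X]=\lE[X]=0$, that $\uE[(X^2-c)^+]\to0$ as $c\to\infty$, and that $0<\underline\sigma^2=\lE[X^2]<\uE[X^2]=\overline\sigma^2$. Then (I)--(III) hold, and for every sequence satisfying (D),
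$$\lim_{n\to\infty}x_n^{-2}\ln\lV(S_n\ge x_nV_n)=-\frac{\overline\sigma+\underline\sigma}{4(\overline\sigma-\underline\sigma)}\ln\frac{\overline\sigma}{\underline\sigma}<-\frac12.$$
\end{theorem}

{\bf Proof.} We have $\ul(z)\to\overline\sigma^2$, $\dl(z)\to\underline\sigma^2$ and $z^2\uV(|X|\ge z)\le2\uE[(X^2-z^2/2)^+]\to0$. Also $(|X|-c)^+\le(X^2-c^2)^+$ for $c\ge1$. So (I)--(III) hold and $r_n\to\overline\sigma/\underline\sigma$. Apply Remark \ref{remcond} and Theorem \ref{thLower}. $\Box$

\medskip
For the examples, let $\nu_1,\nu_2$ be two centered laws. Take $\Omega=\mathbb R^{\mathbb N}$, let $\mathscr H$ consist of all real Borel functions, and let $\uE$ be the supremum of the upper integrals over all $P$ whose conditional laws are mixtures of $\nu_1$ and $\nu_2$. By the recursion in Lemma \ref{lemRep}, the coordinates are independent and identically distributed. The capacity $\uV=\sup_PP$ is countably sub-additive. Conditions (A)--(C) hold exactly when $\nu_1$ and $\nu_2$ both lie in the domain of attraction of the normal law.

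In both examples $\nu_2$ is symmetric with $\nu_2(|t|\ge z)=z^{-2}\ln z$ for large $z$, so that $\int(t^2\wedge z^2)\nu_2(dt)\sim(\ln z)^2$.

\begin{example}\rm
Let $\nu_1$ be uniform on $\{-1,1\}$. Then (A)--(C) hold and (II) fails. Theorem \ref{thLIL} gives the LIL. For $x_n^2=\gamma^{-1}\ln\ln\ln n$ with $0<\gamma<\infty$, we have $z_n=\sqrt n/x_n$ and $r_n\sim\frac12\ln n$. So the limit in Theorem \ref{thUpper} is $-(1/2-\gamma)^+$, and every value in $(-1/2,0]$ occurs.
\end{example}

\begin{example}\rm
Conditions (I), (III), (B) and centering do not imply the LIL. Thus (II) cannot simply be deleted from Zhang's theorem, and some replacement such as (A) is needed.

For $j\ge1$ put $m_j=e^{2^j}$, $y_j=e^{m_j}$ and $p_j=m_j/y_j^2$. Let $\nu_1$ give mass $p_j$ to $-y_j$, and the remaining mass to the positive point that makes its mean zero. Then $\nu_1(|t|\ge z)=O(z^{-2}\ln z)$, so (I), (III) and (B) hold.

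Under $P=\nu_1^{\otimes\mathbb N}$, let $n=\lfloor1/p_j\rfloor$ and $X_k'=X_kI\{X_k>-y_j\}$. The probability that $X_k=X_k'$ for all $k\le n$ tends to $e^{-1}$ as $j\to\infty$. For large $j$, using $m_j=m_{j-1}^2$,
$$E_P\sum_{k\le n}X_k'\ge(1-p_j)y_j,\qquad E_P\sum_{k\le n}X_k'^2\le2nm_{j-1}\le\frac{2y_j^2}{m_{j-1}}.$$
By the inequalities of Chebyshev and Markov, with probability at least $1/5$ we have $S_n\ge y_j/2$ and $V_n^2\le20y_j^2/m_{j-1}$. On this event $S_n/V_n\ge\sqrt{m_{j-1}}/9$, whereas $\ln\ln n\le2^j+1$. Hence
$$\uV\Big(\limsup_{n\to\infty}\frac{S_n}{V_n\sqrt{2\ln\ln n}}=\infty\Big)\ge\frac15.$$
\end{example}

\begin{thebibliography}{99}
\bibitem{C} Chen, X. (2015). The limit law of the iterated logarithm. {\em J. Theoret. Probab.} {\bf 28}, 721--725.
\bibitem{PKL} de la Pe\~na, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. {\em Ann. Probab.} {\bf 32}, 1902--1933.
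\bibitem{DW} Dupuis, P. and Wang, H. (2007). Subsolutions of an Isaacs equation and efficient schemes for importance sampling. {\em Math. Oper. Res.} {\bf 32}, 723--757.
\bibitem{GH} Grama, I. and Haeusler, E. (2000). Large deviations for martingales via Cram\'er's method. {\em Stochastic Process. Appl.} {\bf 85}, 279--293.
\bibitem{GK89} Griffin, P. S. and Kuelbs, J. D. (1989). Self-normalized laws of the iterated logarithm. {\em Ann. Probab.} {\bf 17}, 1571--1601.
\bibitem{HLL} Hu, M., Li, X. and Li, X. (2021). Convergence rate of Peng's law of large numbers under sublinear expectations. {\em Probab. Uncertain. Quant. Risk} {\bf 6}, 261--266.
\bibitem{P} Peng, S. (2019). {\em Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer.
\bibitem{PZ} Peng, S. and Zhou, Q. (2020). A hypothesis-testing perspective on the G-normal distribution theory. {\em Statist. Probab. Lett.} {\bf 156}; arXiv:1909.03530.
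\bibitem{S} Shao, Q.-M. (1997). Self-normalized large deviations. {\em Ann. Probab.} {\bf 25}, 285--328.
\bibitem{Z16} Zhang, L.-X. (2016). Self-normalized moderate deviation and laws of the iterated logarithm under G-expectation. {\em Commun. Math. Stat.} {\bf 4}, 229--263; arXiv:1509.06149.
\bibitem{Z21} Zhang, L.-X. (2021). On the laws of the iterated logarithm under the sub-linear expectations without the assumption on the continuity of capacities. arXiv:2109.13083.
\bibitem{Z22} Zhang, L.-X. (2022). A note on the cluster set of the law of the iterated logarithm under sub-linear expectations. arXiv:2202.12580.
\bibitem{ZS} Zhang, L.-X. and Song, Y. (2026). Limit laws of the iterated logarithm under sub-linear expectations. arXiv:2608.30848.
\end{thebibliography}

\end{document}
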